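\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\bs}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Line bundle cohomology for $\Sp_4$]{Cohomology of Line Bundles on the Flag Variety of $\Sp_4$ in Positive Characteristic}
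\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all cohomology groups of all line bundles on the flag variety of $\Sp_4$ over an algebraically closed field of any characteristic $p>0$. The answer is an explicit recursion on the digits of the weight. It involves three auxiliary vector bundles when $p$ is odd and four when $p=2$. We deduce that the iterated Frobenius direct images of all line bundles have only finitely many indecomposable summands up to twist.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $\K$, and let $B$ be a Borel subgroup. Each weight $\lambda$ defines a line bundle $\cL(\lambda)$ on $G/B$, whose cohomology groups are rational $G$-modules. In characteristic zero these modules are given by Bott's theorem. In characteristic $p$, several of them can be nonzero for the same $\lambda$, and finding their characters is a long-standing open problem, see \cite{An4,Hu}.

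Kempf's vanishing theorem settles the case of dominant weights, and Andersen \cite{An1} found when $H^1$ is nonzero. For $\SL_3$, the vanishing behaviour is due to Griffith \cite{Gr}. Donkin \cite{Do1} expressed the characters of the cohomology of a homogeneous bundle in terms of those of other homogeneous bundles, which have smaller weights but usually larger rank. This becomes a closed recursion once all the bundles that arise are identified, as Donkin did for $\SL_3$ in \cite{Do2}. Formulas for the variety of incident points and hyperplanes were obtained by Gao and Raicu \cite{GR} and by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR}.

For $\Sp_4$, Andersen \cite{An2} studied which cohomology groups vanish. Frobenius direct images of the structure sheaf were decomposed, under restrictions on $p$, by Kaneda and Ye \cite{KY} and by Samokhin \cite{Sa}. To our knowledge, however, $\SL_2$ and $\SL_3$ have remained the only simple groups for which the characters are known for all weights and all primes. Here we solve the problem for $\Sp_4$.

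Our main result, Theorem \ref{main}, is a finite list of explicit formulas which compute $\ch H^i(G/B,\cL(\lambda))$ for every $i$, $\lambda$ and $p$. They involve only Weyl characters, and no rank of a linear map is left to be determined. The proof also shows that the total coordinate ring of $\Sp_4/B$ has finite $F$-representation type (Corollary \ref{ffrt}).

The approach was suggested by the halving procedure with which Maliakas and Stergiopoulou \cite{MS} classified homomorphisms between Weyl modules for $\mathrm{GL}_3$ in characteristic $2$. They keep the coordinates in one residue class and use Lucas' theorem to recognize a smaller problem of the same kind. We do this with the weight spaces of a $B$-module. The resulting operation is the Frobenius contraction of Littelmann \cite{Li} and of Gros and Kaneda \cite{GK}, and Donkin's formula relates it to cohomology. What is new here is a finite family of $B$-modules for which the recursion closes, together with the computation of each step.

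Section \ref{sec2} introduces this family and gives the initial values. In Section \ref{sec3} we compute the contractions of its members. Section \ref{sec4} contains the main theorem and the application to Frobenius direct images. Two computational lemmas are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}
From now on $\K$ has characteristic $p>0$ and $G=\Sp_4(\K)$. The character group of the diagonal torus $T$ is $X=\mathbb Z^2$. The simple roots are $\alpha=(1,-1)$ and $\beta=(0,2)$, so that
\[
\bs{(x,y),\alpha^\vee}=x-y,\qquad \bs{(x,y),\beta^\vee}=y,\qquad \rho=(2,1).
\]
The Weyl group $W$ acts by signed permutations. A weight is \emph{regular} if its stabilizer in $W$ is trivial, and \emph{singular} otherwise. The \emph{parity} of $(x,y)$ is that of $x+y$. We take $B=TU$ to correspond to the negative roots.

All modules are rational and finite-dimensional. We write $\K_s$ for the one-dimensional $B$-module of weight $s$, and call $M\otimes\K_s$ a \emph{twist} of $M$. The largest Euclidean length of a weight of $M$ is denoted by $\|M\|$. The divided powers $f_\alpha^{(n)},f_\beta^{(n)}$ generate $\Dist(U)$ \cite[II.1.12]{Ja}, so a $B$-module is determined by its weight spaces and these operators.

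\subsection{Reductions}
It is convenient to shift by $\rho$. For a $B$-module $M$ and a weight $s$, put
\[
\sH^i(M)=R^i\ind_B^G(M\otimes\K_{-\rho}),\qquad h^i(M)=\ch\sH^i(M),\qquad h^i(s)=h^i(\K_s).
\]
Thus $\ch H^i(G/B,\cL(\lambda))=h^i(\lambda+\rho)$. We call $M$ \emph{acyclic} if $h^i(M)=0$ for all $i\ge0$. Let
\[
\chi(s)=\frac{\sum_{w\in W}\det(w)e^{ws}}{\sum_{w\in W}\det(w)e^{w\rho}}.
\]
Then $\sum_i(-1)^ih^i(s)=\chi(s)$, and only $h^0(s)$ is nonzero when $s-\rho$ is dominant \cite[II.4.5, II.5.10]{Ja}. Since $-1\in W$, Serre duality and the tensor identity give
\begin{equation}\label{dual}
h^i(M)=h^{4-i}(M^*),\qquad h^i(S\otimes M)=\ch S\cdot h^i(M)
\end{equation}
for every $G$-module $S$. For a simple root $\gamma$ with reflection $r_\gamma$, we have by \cite[II.5.4]{Ja}
\begin{equation}\label{reflect}
h^i(s)=0\ \text{ if }\bs{s,\gamma^\vee}=0,\qquad h^{i+1}(r_\gamma s)=h^i(s)\ \text{ if }\bs{s,\gamma^\vee}\in\{1,2\}.
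\end{equation}

By a \emph{class} we mean a subset $\bb=Ws+pX$ of $X$. Let $\pr_\bb$ be the exact functor that sends a $G$-module to its largest summand whose composition factors $L(\lambda)$ satisfy $\lambda+\rho\in\bb$. On characters, it fixes $\chi(t)$ for $t\in\bb$ and kills the other $\chi(t)$. By the linkage principle, $\pr_\bb\sH^i(\K_t)$ is $\sH^i(\K_t)$ for $t\in\bb$, and is zero otherwise \cite[II.6.13, II.7.3]{Ja}.

\subsection{The basic modules}
The natural module $V$ has a basis $v_1,\dots,v_4$ with weights
\[
(1,0)\xrightarrow{\alpha}(0,1)\xrightarrow{\beta}(0,-1)\xrightarrow{\alpha}(-1,0),
\]
where an arrow labelled $\gamma$ means that $f_\gamma$ is nonzero. Let $V_j$ be the quotient $B$-module with the first $j$ weights.

Suppose $p$ is odd. The Weyl module $E$ of highest weight $(1,1)$ is simple, with diagram
\[
(1,1)\xrightarrow{\beta}(1,-1)\xrightarrow{\alpha}(0,0)\xrightarrow{\alpha}(-1,1)\xrightarrow{\beta}(-1,-1).
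\]
Let $E_j$ be its quotient with the first $j$ weights. If $Z$ is contained in a translate of the set of weights of $V$ or of $E$, let $\Pi(Z)$ be the multiplicity-free $B$-module with set of weights $Z$ in which $f_\gamma$ is nonzero from $z$ to $z-\gamma$ whenever both lie in $Z$ and $\gamma$ is simple. It exists as a twist of a direct sum of subquotients of $V$ or $E$. It is unique because its diagram has no cycles, $f_\gamma^{(2)}=f_\gamma^2/2$, and the higher divided powers act as zero.

Suppose $p=2$. We use $B$-modules $N$ and $Y$ with weight bases $m_1,\dots,m_5$ and $m_1,\dots,m_7$. In the next table, $j\to k$ means $m_j\mapsto m_k$. All other values of the $f_\gamma^{(n)}$ with $n\ge1$ on basis vectors are zero.
\[
\begin{array}{c|c|l|l|l}
&\text{weight of }m_1&f_\alpha&f_\alpha^{(2)}&f_\beta\\\hline
N&(1,1)&2\to3,\ 4\to5&2\to5&1\to2\\
Y&(2,0)&1\to2,\ 3\to4,\ 5\to6&1\to4&2\to5,\ 4\to7
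\end{array}
\]
The $G$-module $\Lambda=\bigwedge^2V$ has the basis
\[
v_1\wedge v_2,\quad v_1\wedge v_3,\quad v_1\wedge v_4+v_2\wedge v_3,\quad v_1\wedge v_4,\quad v_2\wedge v_4,\quad v_3\wedge v_4.
\]
Its arrows are those of $N$ together with $f_\beta:5\to6$, so $N=\Lambda/\K_{(-1,-1)}$. The module $Y$ is constructed as a direct summand in Section \ref{proof2}.

\begin{definition}
The \emph{basic modules} are $\K,V_2,V_3,E_4$ if $p$ is odd, and $\K,V_2,V_3,N,Y$ if $p=2$. If $A$ is a basic module or one of $V_3^*,V,\Lambda$, then $A[z]$ denotes the twist of $A$ with highest weight $z$.
\end{definition}

\begin{lemma}\label{small}
Let $M$ be a twist of a basic module with $\|M\|\le\sqrt5$. If $M$ has exactly one regular weight, counted with multiplicity, then this weight is $w\rho$ for some $w\in W$, and $h^i(M)$ is $1$ when $i$ is the length of $w$ and $0$ otherwise. In all other cases $M$ is acyclic.
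\end{lemma}
\begin{proof}
The weights of length at most $\sqrt5$ are the conjugates of $(0,0),(1,0),(1,1),(2,0)$ and $\rho$. For one-dimensional $M$, \eqref{reflect} gives the claim for the singular weights and for $(2,1),(1,2),(2,-1),(1,-2)$. The negatives of these four follow from \eqref{dual}. The long exact sequence now settles every $M$ with at most one regular weight.

If $M$ has a regular weight, then all its weights are odd. They therefore lie on the four $\alpha$-strings
\begin{gather*}
(2,1),(1,2);\qquad (2,-1),(1,0),(0,1),(-1,2);\\
(1,-2),(0,-1),(-1,0),(-2,1);\qquad(-1,-2),(-2,-1).
\end{gather*}
This leaves the following modules with more than one regular weight.

For $z=(2,1),(2,-1),(-1,0)$, the module $V_3[z]$ is the quotient of $V\otimes\K_{z-(1,0)}$ by $\K_{z-(2,0)}$, and both are acyclic by \eqref{reflect}. For $z=(2,1),(1,2)$, the same argument applies to $E_4[z]$ and $N[z]$, using the weights $z-(1,1)$ and $z-(2,2)$. The module $V_2[(2,1)]$ is $V_3[(2,1)]/\K_{(1,0)}$, and $V_2[(-1,-2)]$ is its dual. Finally, $Y[(2,-1)]$ maps onto $V_3[(2,-1)]$, while $Y[(0,-1)]$ contains $V_3[(-1,0)]\oplus V_2[(-1,-2)]$. In both cases the remaining weights are singular. So all these modules are acyclic.
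\end{proof}

\subsection{Simple and projective modules}\label{secproj}
Let $\sigma$ be the Frobenius endomorphism of $G$ if $p$ is odd. If $p=2$, let it be the special isogeny whose square is the Frobenius endomorphism \cite[Section 11]{St}. On $X$ we have
\[
\sigma(z)=pz\quad(p\text{ odd}),\qquad \sigma(x,y)=(x+y,x-y)\quad(p=2).
\]
A subscript $\sigma$ on a group denotes the scheme-theoretic kernel of $\sigma$ on that group. A superscript $\sigma$ denotes the pullback of a module or a character. If the kernel acts trivially on a module $S$, then $S^{-\sigma}$ is the module whose pullback is $S$.

There is a finite set $\mathcal R$ of simple $G$-modules with the following properties. Its members restrict to the distinct simple $G_\sigma$-modules. Every simple $G$-module is $L\otimes L'^{\sigma}$ with $L\in\mathcal R$ and $L'$ simple. The projective cover of $L$ over $G_\sigma$ extends to a $G$-module $Q_L$. The module $\St=L(\sigma\rho-\rho)$ is projective over $G_\sigma$, and a highest weight vector generates it freely over $\Dist(U_\sigma)$.

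For odd $p$, the set $\mathcal R$ consists of the simple modules with restricted highest weight \cite[II.3, II.10.2]{Ja}. The existence of $Q_L$ is \cite[II.11.11]{Ja} for $p\ge7$, and is proved for $\Sp_4$ and all $p$ in \cite{BNPS}. For $p=2$ we have $\mathcal R=\{\K,V\}$ by \cite[Section 11]{St}, with $Q_V=\St=V$ and $Q_\K=V\otimes V$. Indeed, the Lie algebra of $G_\sigma$ is spanned by the identity matrix and the four short root vectors. The eigenvalues $1$ and $0$ of the identity matrix split its restricted enveloping algebra into $\operatorname{End}(V)$ and a local algebra of dimension $16$.

For odd $p$ we need the characters of $L$ and $Q_L$. Put
\[
\Gamma=\{(a,b)\in X:0\le b\le a,\ a+b\le p\},
\]
\[
u_1=(0,0),\qquad u_2=(1,1),\qquad u_3=(1,-1),\qquad u_4=(-1,1).
\]
For $c=(a,b)\in\Gamma$ and $1\le n\le4$, define
\begin{gather*}
t_1(c)=(2p-a,p-b),\quad t_2(c)=(p+b,a),\quad t_3(c)=(p-b,a),\quad t_4(c)=(p-a,b),\\
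\ell_n(c)=\sum_{k=n}^4(-1)^{k-n}\chi(t_k(c)).
\end{gather*}
We call $(c,n)$ \emph{admissible} unless $a=b$ and $n=3$, or $b=0$ and $n$ is even, or $a+b=p$ and $n\ne2$.

\begin{lemma}\label{chars}
Let $p$ be odd.
\begin{enumerate}
\item The map $(c,n)\mapsto L(t_n(c)-\rho)$ is a bijection from the admissible pairs to $\mathcal R$, and this module has character $\ell_n(c)$. For the other pairs, $\ell_n(c)=0$.
\item If $L$ corresponds to $(c,n)$, then $\ch Q_L=\ch\St\cdot\sum_\mu e^\mu$, where $\mu$ runs over the set $W\{c-pu_1,\dots,c-pu_n\}$. Each such $\mu$ is conjugate to a restricted weight.
\end{enumerate}
\end{lemma}
These characters are classical. Since we need this uniform version, including the walls and $p=3$, we give a proof in Section \ref{proof1}.

\section{The recursion}\label{sec3}
We first recall the contraction functors and their effect on cohomology. For odd $p$, we then contract the one-dimensional modules (Proposition \ref{line}). The twists of the other basic modules are either reduced to smaller modules by linkage (Lemma \ref{link}) or contracted directly (Lemma \ref{special}). For $p=2$, all contractions are listed in Lemma \ref{two}.

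\subsection{Contraction}
Let $Q$ be a $G$-module that is projective over $G_\sigma$. For a $B$-module $M$, define the $B$-module
\[
D_Q(M)=\Hom_{B_\sigma}(Q,M\otimes\K_{\sigma\rho-\rho})^{-\sigma}.
\]
The functor $D_Q$ is exact. For a weight $z$ and a $G$-module $S$, we have
\begin{equation}\label{twist}
D_Q(M\otimes\K_{\sigma z})\cong D_Q(M)\otimes\K_z,\qquad D_Q(S\otimes M)\cong D_{Q\otimes S^*}(M).
\end{equation}

\begin{lemma}\label{formal}
\begin{enumerate}
\item Let $P=G$ or, if $p$ is odd, any parabolic subgroup containing $B$. Then
\[
R^i\ind_B^P(D_Q(M)\otimes\K_{-\rho})\cong\Hom_{P_\sigma}\bigl(Q,R^i\ind_B^P(M\otimes\K_{-\rho})\bigr)^{-\sigma}.
\]
\item If $p$ is odd, then $\ch Q=\ch\St\cdot\sum_\mu q(\mu)e^\mu$ for a finitely supported $W$-invariant function $q$, and $\ch D_Q(\K_s)=\sum_zq(s-pz)e^z$.
\item If $p$ is odd and $S$ is a $G$-module, then $D_Q(S)$ extends to a $G$-module.
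\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functors $(\ind_B^P-)^{P_\sigma}$ and $\ind_{B/B_\sigma}^{P/P_\sigma}((-)^{B_\sigma})$ are isomorphic. They give two spectral sequences with the same abutment \cite[I.6.12]{Ja}. On $Q^*\otimes M\otimes\K_{-\rho}$ both collapse, because $Q^*$ is injective over $P_\sigma$ and $B_\sigma$.

(2) As a $B_\sigma T$-module, $Q$ is a direct sum of the indecomposable projectives $\St\otimes\K_\mu$. Such a summand has head $\K_{\sigma\rho-\rho+\mu}$, so it contributes $e^z$ if $s-\mu=pz$, and nothing if $s-\mu\notin pX$.

(3) Since $\St\cong\ind_{B_\sigma}^{G_\sigma}\K_{\sigma\rho-\rho}$ \cite[II.3.18]{Ja}, the $B$-map $\St\to\K_{\sigma\rho-\rho}$ identifies $\Hom_{G_\sigma}(Q,S\otimes\St)^{-\sigma}$ with $D_Q(S)$.
\end{proof}

Every $G$-module $S$ satisfies $\ch S=\sum_{L\in\mathcal R}\ch L\cdot\ch\Hom_{G_\sigma}(Q_L,S)$, since both sides are additive and agree on simple modules. Hence Lemma \ref{formal}(1) gives Donkin's formula \cite{Do1} in the form
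\begin{equation}\label{donkin}
h^i(M)=\sum_{L\in\mathcal R}\ch L\cdot h^i(D_{Q_L}M)^\sigma.
\end{equation}

The next lemma shows that $D_\St$ keeps the weights in one residue class. For $G$-modules and the Frobenius map, this link between contraction and the Steinberg module is due to Donkin, see \cite{An3}.

\begin{lemma}\label{lucas}
The $z$-weight space of $D_\St(M)$ can be identified with the $\sigma z$-weight space of $M$ so that the following holds. If $p$ is odd, $f_\gamma^{(n)}$ acts as $f_\gamma^{(pn)}$ does on $M$. If $p=2$, then $f_\alpha^{(n)}$ and $f_\beta^{(n)}$ act as $f_\beta^{(n)}$ and $f_\alpha^{(2n)}$ do on $M$.
\end{lemma}
\begin{proof}
Let $v$ be a highest weight vector of $\St$. The identification is $\phi\mapsto\phi(v)$, which is bijective because $v$ is a free generator over $\Dist(U_\sigma)$. For a simple root $\gamma$, put $d=\bs{\sigma\rho,\gamma^\vee}\in\{1,p\}$. Then $f_\gamma^{(j)}$ lies in $\Dist(U_\sigma)$ for $j<d$ and kills $v$ for $j\ge d$. By Lucas' theorem,
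\[
(f_\gamma^{(dn)}\phi)(v)=\sum_{j<d}(-1)^jf_\gamma^{(dn-j)}f_\gamma^{(j)}\phi(v)=\sum_{j<d}(-1)^j\tbinom{dn}{j}f_\gamma^{(dn)}\phi(v)=f_\gamma^{(dn)}\phi(v).
\]
Finally, $\sigma$ sends $f_\gamma^{(dn)}$ to $f_{\gamma'}^{(n)}$, where $\gamma'=\gamma$ for odd $p$, and $\gamma'$ is the other simple root for $p=2$.
\end{proof}

\subsection{Odd characteristic}
In this subsection $p$ is odd. For an admissible pair $(c,n)$ corresponding to $L\in\mathcal R$, write $D_{c,n}=D_{Q_L}$.

\begin{proposition}\label{line}
We have $D_{c,n}(\K_s)=0$ unless $s\in Wc+pX$. If $s=pz+wc$ with $z\in X$ and $w\in W$, then
\[
D_{c,n}(\K_s)\cong\Pi\bigl(z+w\{u_1,\dots,u_n\}\bigr).
\]
This is a direct sum of twists of basic modules and of their duals.
\end{proposition}
\begin{proof}
\textit{The weights.} Let $c=(a,b)$. For $c\ne0$, the stabilizer of $c$ modulo $p$ in $W$ has order at most $2$. It is nontrivial only if $a=b$, $b=0$ or $a+b=p$. Its generator then interchanges $c-pu_k$ and $c-pu_{k+1}$ for $k=3$, $2$ or $1$, respectively, and fixes the $c-pu_j$ with $j<k$. By admissibility, the stabilizer preserves $\{c-pu_1,\dots,c-pu_n\}$. This also holds for $c=0$, where $n=1$. So these are the only elements of $W\{c-pu_1,\dots,c-pu_n\}$ congruent to $c$ modulo $p$. Lemmas \ref{chars}(2) and \ref{formal}(2) now give the asserted character.

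\textit{The arrows.} Put $M=D_{c,n}(\K_s)$. Suppose that $y$ and $y-\gamma$ are weights of $M$, with $\gamma$ simple, and that $f_\gamma$ is zero between them. The $\gamma$-strings of $M$ have at most three weights and $f_\gamma^{(2)}=f_\gamma^2/2$. Hence, over $TU_{-\gamma}$, the module $M$ has $\K_y$ as a submodule and $\K_{y-\gamma}$ as a quotient. By \eqref{twist}, we may change $s$ modulo $pX$ so that $\bs{y,\gamma^\vee}=1$.

Let $P$ be the minimal parabolic subgroup belonging to $\gamma$. On $P/B\cong\mathbb P^1$, the bundle of $M\otimes\K_{-\rho}$ has a subbundle $\mathcal O$ and a quotient $\mathcal O(-2)$. So it has nonzero cohomology in both degrees $0$ and $1$. By Lemma \ref{formal}(1), so does the line bundle of $\K_{s-\rho}$ on $\mathbb P^1$, which is impossible.

\textit{The summands.} The set $w\{u_1,\dots,u_n\}$ consists of at most four weights of $E$ and contains $0$. If it contains both $\alpha$ and $-\alpha$, then $n=4$ and it also contains one of $\pm(1,1)$. So each component of its diagram is a point or has one of the arrow sequences $(\alpha)$, $(\alpha,\beta)$, $(\beta,\alpha)$, $(\beta,\alpha,\alpha)$, $(\alpha,\alpha,\beta)$. These give twists of $V_2,V_3,V_3^*,E_4,E_4^*$.
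\end{proof}

For $A=V_2,V_3$ put $\widehat A=V$, and for $A=E_4$ put $\widehat A=E$. Given a weight $s$ and a class $\bb$, let $J_\bb$ be the set of weights $v$ of $\widehat A$ with $s+v\in\bb$. Let $I_\bb\subseteq J_\bb$ consist of those that are weights of $A$.

\begin{lemma}\label{link}
Let $A\in\{V_2,V_3,E_4\}$ and $s\notin pX$. If $I_\bb\ne J_\bb$, then either $|I_\bb|\le1$, or $A=E_4$ and $I_\bb$ is $\{0,\alpha\}$ or $\{0,-\alpha\}$. Moreover,
\begin{equation}\label{linkformula}
h^i(A\otimes\K_s)=\sum_{\bb:\,I_\bb=J_\bb\ne\emptyset}\pr_\bb\bigl(\ch\widehat A\cdot h^i(s)\bigr)+\sum_{\bb:\,I_\bb\ne J_\bb}h^i\bigl(\Pi(s+I_\bb)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The squared length of a weight is constant modulo $p$ on each class. If $\widehat A=V$, it follows that $s\cdot(v-v')\equiv0\pmod p$ for $v,v'\in J_\bb$. Any three weights of $V$ are affinely independent modulo $p$. Since $s\notin pX$, we get $|J_\bb|\le2$.

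Let $A=E_4$, $s=(x,y)$ and $I_\bb\ne J_\bb$. Then $(-1,-1)\in J_\bb$. Comparing squared lengths, the weights $(1,1)$, $\alpha$, $-\alpha$, $0$ can lie in $I_\bb$ only if, respectively,
\[
x+y\equiv0,\qquad x\equiv0,\qquad y\equiv0,\qquad x+y\equiv1\pmod p.
\]
At most one of the first three congruences holds, and the first excludes the last. This proves the first assertion.

The module $\pr_\bb\sH^i(M)$ does not change when we remove from $M$ a submodule or a quotient with no weight in $\bb$. If $I_\bb=J_\bb$, we may therefore replace $A\otimes\K_s$ by $\widehat A\otimes\K_s$. Otherwise, $I_\bb$ is a set of consecutive weights of $A$, and we may replace $A\otimes\K_s$ by its subquotient $\Pi(s+I_\bb)$. Summing over $\bb$ gives \eqref{linkformula}.
\end{proof}

\begin{lemma}\label{special}
The nonzero modules $D_{c,n}(A)$, for $A=V_2,V_3,E_4$, are as follows.
\[
\begin{array}{cc|l|l}
c&n&A=V_2&A=V_3\\\hline
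(1,0)&1&\K^{\oplus2}&\K^{\oplus3}\\
(1,0)&3&E_4\oplus E_1\oplus\K&E\oplus E_3\oplus\K\\
(p-1,0)&1&V_2&V_3\\
(p-1,0)&3&V\oplus V_2&V^{\oplus2}\oplus V_1
\end{array}
\qquad
\begin{array}{cc|l}
c&n&A=E_4\\\hline
(0,0)&1&\K\\
(1,1)&1&\K^{\oplus3}\\
(1,1)&2&E_4\oplus\K^{\oplus2}\\
(1,1)&4&E^{\oplus2}\oplus E_1\oplus\K\\
(p-1,1)&2&V\oplus V_2
\end{array}
\]
Here $V_1$ and $E_1$ are one-dimensional, and $E_3$ is a twist of $V_3^*$.
\end{lemma}
\begin{proof}
Let $v,v'$ be orthogonal weights of $V$. By Proposition \ref{line}, $D_{c,n}(\K_v)$ is nonzero only for the four pairs of the first table. Its sets of weights are, in order,
\[
\{0\},\qquad\{0,v+v',v-v'\},\qquad\{v\},\qquad\{v,v',-v'\}.
\]
The zero weight of $E$ contributes only to the first row of the second table. A nonzero weight $v=(x,y)$ of $E$ contributes only to the other four rows, with sets of weights
\[
\{0\},\qquad\{0,v\},\qquad\{0,v,(x,-y),(-x,y)\},\qquad\{(x,0),(0,y)\}.
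\]
Adding over the weights of $A$ shows that the tables give the right characters.

By Lemma \ref{formal}(3), $D_{c,n}(A)$ is a quotient of the $G$-module $D_{c,n}(\widehat A)$. The lists above show that the weights of the latter all belong to $V$ or all belong to $E$. As $\K,V,E$ are simple Weyl modules, there are no nonsplit extensions among them \cite[II.4.13]{Ja}. So $D_{c,n}(\widehat A)$ is a sum of copies of $V$, or a sum of copies of $E$ and $\K$.

Under $f_\alpha$ and $f_\beta$, the module $D_{c,n}(A)$ is a representation of a linearly oriented quiver of type $A$. Hence it is a direct sum of modules $\Pi(Z)$ with $Z$ an interval. Such a module is a quotient of a sum of copies of $V$ only if it is some $V_j$. It is a quotient of a sum of copies of $E$ and $\K$ only if it is some $E_j$ or $\K$.

The summand $E_2$ does not occur. Indeed, by Proposition \ref{line}, $f_\alpha$ is injective on the $\alpha$-weight space of each $D_{c,n}(\K_v)$ above, and this property passes to extensions. The characters of $V_1,\dots,V_4$ are linearly independent, and so are those of $\K,E_1,E_3,E_4,E_5$. Thus $D_{c,n}(A)$ is determined by its character.
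\end{proof}

\subsection{Characteristic $2$}
Let $p=2$, so that $\sigma X$ is the set of even weights. All weights of a twist $M=A[s]$ of a basic module have the parity of $s$. Define
\[
\begin{aligned}
M'&=D_\St(M),&t&=\sigma^{-1}(s),&\kappa&=\ch V&&\text{if $s$ is even},\\
M'&=D_\St(V\otimes M),&t&=\sigma^{-1}(s+(1,0)),&\kappa&=1&&\text{if $s$ is odd}.
\end{aligned}
\]
By \eqref{twist} and Lemma \ref{lucas}, one of the two terms of \eqref{donkin} vanishes, and
\begin{equation}\label{halving}
h^i(M)=\kappa\cdot h^i(M')^\sigma.
\end{equation}

\begin{lemma}\label{two}
For $M=A[s]$, the module $M'$ is given by the following table. Here $C^{jk}$ stands for $C[t-(j,k)]$, sums are direct, and coefficients are multiplicities.
\[
\begin{array}{c|l|l}
A&s\text{ even}&s\text{ odd}\\\hline
\K&\K^{00}&\K^{00}+V_2^{01}+\K^{11}\\
V_2&\K^{00}+\K^{01}&(V_3^*)^{00}+V_3^{01}+\K^{01}+\K^{11}\\
V_3&\K^{00}+V_2^{01}&N^{00}+V^{01}+V_2^{01}+\K^{11}\\
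N&V_3^{00}+2\K^{10}&V^{00}+Y^{01}+2\K^{10}+V_3^{11}+V_2^{11}+\K^{11}+\K^{21}\\
Y&(V_3^*)^{00}+V_2^{01}+\K^{01}+\K^{11}&\Lambda^{00}+2V^{01}+N^{01}+V^{02}+V_2^{02}+2\K^{11}+\K^{12}
\end{array}
\]
\end{lemma}
The proof, which exhibits a basis of each summand, is in Section \ref{proof2}.

\section{Main result}\label{sec4}
\subsection{A recursive character formula}
We normalize the modules that occur by means of \eqref{dual}. A twist of the dual of a basic module is replaced by its dual. A module $S\otimes\K_z$ with $S=V,E$ or $\Lambda$ is replaced by $\K_z$. If both coordinates of $s$ are negative, then $V_2\otimes\K_s$ is replaced by its dual $V_2\otimes\K_{-s-(1,1)}$. None of these steps increases the dimension or $\|M\|$. We call the resulting twists of basic modules \emph{normalized}. They include all the $\K_s$.

\begin{theorem}\label{main}
Let $M=A\otimes\K_s$ be normalized, with $A$ basic. If $\|M\|\le\sqrt5$, then $h^i(M)$ is given by Lemma \ref{small}. Otherwise it is given by one of the following rules.
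\begin{enumerate}
\item Suppose $p$ is odd and $A=\K$. For each of the two elements $c$ of $\Gamma\cap(Ws+pX)$, choose $z_c\in X$ and $w_c\in W$ with $s=pz_c+w_cc$. Then
\[
h^i(s)=\sum_c\sum_{n=1}^4\ell_n(c)\cdot h^i\bigl(\Pi(z_c+w_c\{u_1,\dots,u_n\})\bigr)^\sigma.
\]
\item Suppose $p$ is odd, $A\ne\K$ and $s\notin pX$. Then $h^i(M)$ is given by \eqref{linkformula}.
\item Suppose $p$ is odd, $A\ne\K$ and $s=pz$. Then, with the modules of Lemma \ref{special},
\[
h^i(M)=\sum_{(c,n)}\ell_n(c)\cdot h^i\bigl(D_{c,n}(A)\otimes\K_z\bigr)^\sigma.
\]
\item Suppose $p=2$. Then $h^i(M)=\kappa\cdot h^i(M')^\sigma$, with $M'$ as in Lemma \ref{two}.
\end{enumerate}
After taking direct summands and normalizing, each right-hand side involves only normalized modules, and the recursion stops after finitely many steps. In particular, it determines $\ch H^i(G/B,\cL(\lambda))=h^i(\lambda+\rho)$ for all $i$ and $\lambda$.
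\end{theorem}
\begin{proof}
For odd $p$, a class meets $\Gamma$ in two points, of the form $(a,b)$ and $(p-a,b)$. Rules (1) and (3) follow from \eqref{donkin} and Lemma \ref{chars}(1), using Proposition \ref{line} for (1), and \eqref{twist} and Lemma \ref{special} for (3). Rule (2) is Lemma \ref{link}, and rule (4) is \eqref{halving}. These results and Lemma \ref{two} also show that every summand on the right can be normalized.

For termination, we show that the pair of nonnegative integers $(\|M\|^2,\dim M)$ decreases lexicographically.

In rules (1) and (3), Lemmas \ref{chars}(2) and \ref{formal}(2) show that each new weight is $(s'-\mu)/p$, where $s'$ is a weight of $M$ and $\mu$ is conjugate to a restricted weight. Its length is at most $(\|M\|+(p-1)\sqrt5)/p$, which is less than $\|M\|$.

In rule (4), each new weight has length at most $(\|M\|+1)/\sqrt2$. This is less than $\|M\|$, because $\|M\|>\sqrt5$ forces $\|M\|\ge\sqrt8>1+\sqrt2$.

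In rule (2), the new modules are $\K_s$ and proper subquotients of $M$, so the dimension drops. It remains to check that $|s|\le\|M\|$. For $A=E_4$, the weight $s$ occurs in $M$. For $A=V_3$, it is the midpoint of two weights of $M$. For $A=V_2$, it has a nonnegative coordinate, and increasing that coordinate by $1$ gives a weight of $M$.
\end{proof}

\begin{example}
Let $p\ge5$ and $\lambda=-p\alpha$, so that $s=(2-p,1+p)$. For $c=(2,1)$, the weights in rule (1) are $(-1,1),(0,2),(0,0),(-2,2)$. They contribute nothing by \eqref{reflect}. For $c=(p-2,1)$, we have $z_c=(0,1)$ and $w_c(x,y)=(-x,y)$. The four modules are
\[
\K_{(0,1)},\qquad V_2[(0,1)],\qquad V_3[(0,1)],\qquad V_3[(0,1)]\oplus\K_{(1,2)}.
\]
By Lemma \ref{small}, the nonzero characters are
\[
h^1(s)=\ell_4(c)=1,\qquad h^2(s)=\ell_2(c)+\ell_3(c)+\ell_4(c)=\chi(p+1,p-2)+1.
\]
\end{example}

\begin{example}
Let $p=2$, and write $v=\ch V$ and $h(M)=\sum_ih^i(M)\xi^i$. Rule (4) gives successively
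\[
h(1,-3)=h(-1,3)=v\xi^2,\qquad h(0,-3)=\xi^2+\xi^3,\qquad h(-2,3)=(v^\sigma+2)\xi^2+\xi^3.
\]
The module $M=V_2[(-1,2)]$ has weights $(-1,2)$ and $(-2,3)$, and
\[
M'=V_3^*[(1,-1)]\oplus V_3[(1,-2)]\oplus\K_{(1,-2)}\oplus\K_{(0,-2)}.
\]
The summands contribute $v\xi^2$, $\xi^2$, $\xi^2$ and $0$. Hence $h(M)=(v^\sigma+2)\xi^2$. This differs from $h(-1,2)+h(-2,3)$, so the auxiliary modules cannot be replaced by their composition factors. The module $M$ is needed for $s=(1,-4)$, where we obtain $h(s)=(v^{\sigma^2}+v^\sigma+2)\xi^2$.
\end{example}

\subsection{Frobenius direct images}
Let $F$ be the Frobenius morphism of $G/B$, and let $\cL(M)$ be the bundle attached to a $B$-module $M$. Following \cite{SV}, a graded ring has \emph{finite $F$-representation type} if its iterated Frobenius direct images have only finitely many indecomposable summands, up to isomorphism and shift of degree.

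\begin{corollary}\label{ffrt}
For all $e\ge0$ and $\lambda\in X$, the bundle $F^e_*\cL(\lambda)$ is a direct sum of bundles $\cL(A\otimes\K_z)$ and $\cL(A^*\otimes\K_z)$ with $A$ basic and $z\in X$. Hence the ring $\bigoplus_\lambda H^0(G/B,\cL(\lambda))$ has finite $F$-representation type.
\end{corollary}
\begin{proof}
Let $\mathcal V$ be the collection of such direct sums. As $F$ is $\sigma$ or $\sigma^2$, it suffices to show that $\sigma_*$ preserves $\mathcal V$. By duality for the finite flat morphism $\sigma$, we need only consider twists of basic modules.

The group scheme $G_\sigma$ acts linearly on the bundle $\mathcal M=\sigma_*\cL(M\otimes\K_{\sigma\rho-\rho})$. Taking invariant local sections gives $\Hom_{G_\sigma}(Q,\mathcal M)\cong\cL(D_QM)$. In particular, this bundle depends only on the restriction of $Q$ to $G_\sigma$. Decomposing the regular module of $\Dist(G_\sigma)$, we obtain
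\[
\mathcal M\cong\bigoplus_{L\in\mathcal R}\cL(D_{Q_L}M)^{\oplus\dim L}.
\]
The bundle of a $G$-module is trivial. So the summands lie in $\mathcal V$ in the situations of Proposition \ref{line} and Lemmas \ref{special} and \ref{two}.

There remains the situation of Lemma \ref{link}. Put $\bb=Wc+pX$. The exact functor $D_{c,n}$ kills $\K_t$ for $t\notin\bb$. As in the proof of that lemma, $D_{c,n}(A\otimes\K_s)$ is therefore $D_{c,n}(\Pi(s+I_\bb))$ or $D_{c,n}(\widehat A\otimes\K_s)$. The first case follows by induction on $\dim A$. In the second, the module is $D_{Q_L\otimes\widehat A^*}(\K_s)$ by \eqref{twist}. Over $G_\sigma$, the module $Q_L\otimes\widehat A^*$ is a direct sum of modules $Q_{L'}$, so Proposition \ref{line} applies.

The last assertion follows by taking sections of all twists of the bundles $F^e_*\cL(\lambda)$, with $\lambda$ running over representatives of $X/p^eX$.
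\end{proof}

\section{Proofs of Lemmas \ref{chars} and \ref{two}}\label{sec5}
\subsection{Proof of Lemma \ref{chars}}\label{proof1}
(1) Write $\chi_k=\chi(t_k(c))$. If $a=b$, then $\chi_3=\chi_4$. If $b=0$, then $\chi_2=\chi_3$ and $\chi_4=0$. If $a+b=p$, then $\chi_1=\chi_2$ and $\chi_3=\chi_4=0$. So $\ell_n(c)=0$ when $(c,n)$ is not admissible.

Put $\mu_k(c)=p\rho-t_k(c)$. These four weights are
\[
(a,b),\qquad(p-b,p-a),\qquad(p+b,p-a),\qquad(p+a,p-b),
\]
and $\mu_k(c)$ is the dominant conjugate of $c-pu_k$. For $n=1,2,3,4$, the admissible pairs give, once each, the restricted weights $\mu_n(c)=(x,y)$ with
\[
x+y<p;\qquad x<p\le x+y;\qquad x\ge p,\ x+y<2p;\qquad x+y\ge2p,
\]
respectively. Since $\mu\mapsto(p-1)\rho-\mu$ permutes the restricted weights, we obtain the bijection.

For a restricted weight $\nu$ with $\nu+\rho=(x,y)$, the sum in Jantzen's formula \cite[II.8.19]{Ja} has at most three terms. They are $\chi(2p-x,y)$ if $x>p$, $\chi(p-y,p-x)$ if $x+y>p$, and $\chi(2p-y,2p-x)$ if $x+y>2p$. For $\nu+\rho=t_n(c)$ with $(c,n)$ admissible, the sum is $0$, $\chi_4$, $\chi_3-\chi_4$ or $\chi_2-\chi_3+\chi_4$ according as $n=4,3,2$ or $1$. Thus it equals $\ell_{n+1}(c)$, where $\ell_5(c)=0$. By descending induction on $n$, it is zero or the character of a simple module. It is therefore the character of the radical of the Weyl module, and $\ch L(\nu)=\chi_n-\ell_{n+1}(c)=\ell_n(c)$.

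(2) Fix an admissible pair $(c,n)$, and let $q$ be the indicator function of $W\{\mu_1(c),\dots,\mu_n(c)\}$. If $k<n$ and $(c,k)$ is not admissible, then $\mu_k(c)=\mu_{k+1}(c)$. So the support of $q$ consists of conjugates of restricted weights. These are the weights $(x',y')$ with
\begin{equation}\label{support}
\min(|x'|,|y'|)<p,\qquad\bigl||x'|-|y'|\bigr|<p.
\end{equation}
Let $\tilde q$ be the function attached to $Q_L$ in Lemma \ref{formal}(2), whose proof does not use the present lemma. For a finitely supported $W$-invariant function $g$, put
\[
(g\mid t)=\sum_zg(t-pz)\chi(z).
\]
Let $t=t_m(c')$ with $(c',m)$ admissible. By Lemma \ref{formal}, $(\tilde q\mid t)$ is the character of $\Hom_{G_\sigma}(Q_L,\sH^0(\K_t))^{-\sigma}$. Since $\chi(t)=\ell_m(c')+\ell_{m+1}(c')$, it is $1$ if $c'=c$ and $n\in\{m,m+1\}$, and is $0$ otherwise.

We show that $(q\mid t)$ has the same value. Write $t=(x,y)$, so that $0<y\le p$ and $0<x-y\le p$. If $z$ is regular and $t-pz$ satisfies \eqref{support}, then $z$ is $(2,1)$, $(2,-1)$ or $(1,2)$. Hence
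\[
(q\mid t)=q(2p-x,p-y)-q(2p-x,p+y)-q(x-p,2p-y).
\]
Substituting $t_m(c')$ and using \eqref{support} again gives $q(\mu_m(c'))-q(\mu_{m+2}(c'))$, where the second term is absent for $m>2$. This is zero unless $c'=c$, because $\Gamma$ is a fundamental domain for the group generated by $W$ and the translations by $p$ times a root. The successive differences of the numbers $|\mu_k(c)|^2$ are $2p(p-a-b)$, $4pb$ and $4p(a-b)$. They are nonnegative, and for $n\le3$ the $n$th is positive by admissibility. So $q(\mu_k(c))=1$ exactly when $k\le n$, and $(q\mid t)=(\tilde q\mid t)$.

Suppose that $g=q-\tilde q$ is nonzero. Choose $\mu$ maximal in its support for the dominance order. Then $\mu$ is dominant, so $\mu=\mu'+p\mu''$ with $\mu'$ restricted and $\mu''$ dominant. For $t=p\rho-\mu'$, the coefficient of $\chi(\rho+\mu'')$ in $(g\mid t)$ is
\[
\sum_{w\in W}\det(w)\,g(\mu+t-wt)=g(\mu)\ne0.
\]
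This contradicts $(g\mid t)=0$. Hence $q=\tilde q$.\qed

\subsection{Proof of Lemma \ref{two}}\label{proof2}
Let $m_1,m_2,\dots$ be the basis of $A$ from Section \ref{sec2}, with $m_j=v_j$ for $V_2$ and $V_3$. For $V_3^*$ we use the basis with $f_\beta:1\to2$ and $f_\alpha:2\to3$. The notation $C\bs{x_1,x_2,\dots}$ means that the vectors $x_k$ span a submodule isomorphic to a twist of $C$, with $x_k$ corresponding to the $k$th basis vector.

\textit{Even $s$.} By Lemma \ref{lucas}, $f_\alpha$ and $f_\beta$ act on $M'$ as $f_\beta$ and $f_\alpha^{(2)}$ act on $A$, and the higher divided powers act as zero. Writing $j$ for $m_j$, the summands are
\[
\begin{array}{c|l}
\K&\K\bs1\\
V_2&\K\bs1,\ \K\bs2\\
V_3&\K\bs1,\ V_2\bs{2,3}\\
N&V_3\bs{1,2,5},\ \K\bs3,\ \K\bs4\\
Y&V_3^*\bs{1,4,7},\ V_2\bs{2,5},\ \K\bs3,\ \K\bs6.
\end{array}
\]

\textit{Odd $s$.} On every basic module, $f_\alpha^{(n)}=0$ for $n\ge3$ and $f_\beta^{(n)}=0$ for $n\ge2$. So Lemma \ref{lucas} gives the following action on $M'$, the remaining divided powers being zero:
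\begin{align*}
f_\alpha(v_i\otimes m)&=v_i\otimes f_\beta m+\delta_{i2}\,v_3\otimes m,\\
f_\alpha^{(2)}(v_i\otimes m)&=\delta_{i2}\,v_3\otimes f_\beta m,\\
f_\beta(v_i\otimes m)&=v_i\otimes f_\alpha^{(2)}m+(\delta_{i1}v_2+\delta_{i3}v_4)\otimes f_\alpha m.
\end{align*}
Write $ij$ for $v_i\otimes m_j$. These three formulas give the submodules
\[
\begin{array}{c|l}
\K&\K\bs{11},\ V_2\bs{21,31},\ \K\bs{41}\\\hline
V_2&V_3^*\bs{11,22,32},\ V_3\bs{21,31,42},\ \K\bs{12},\ \K\bs{41}\\\hline
V_3&N\bs{11,22,23+32,23,33},\ V\bs{21,31,42,43},\ V_2\bs{12,13},\ \K\bs{41}\\\hline
N&V\bs{11,12,15+23,33},\ Y\bs{21,22+31,31,32,25,35,35+43},\\
&\K\bs{13},\ \K\bs{14+22+31},\ V_3\bs{41,42,45},\ V_2\bs{24+41,34+42},\ \K\bs{15},\ \K\bs{44}\\\hline
Y&\Lambda\bs{11,14+22,17+25+32,25,35,46},\ V\bs{12,15,26,36},\\
&V\bs{13+21,31,34+42,37+45},\ N\bs{13,24,27+34,27,37},\\
&V\bs{23,33,44,47},\ V_2\bs{14,17},\ \K\bs{16},\ \K\bs{33+41},\ \K\bs{43}.
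\end{array}
\]
For each $A$, the listed vectors form a basis of $V\otimes A$, so the sum of the submodules is direct. The case $A=N$ also shows that $Y$ is a $B$-module.

It remains to find the twists. Define the depth of a basis vector as $\sigma^{-1}$ of the difference between the highest weight of the module and the weight of the vector. Since $\sigma^{-1}\alpha=(0,1)$ and $\sigma^{-1}\beta=(1,-1)$, the depths are
\begin{align*}
V&:\ (0,0),\ (0,1),\ (1,0),\ (1,1),\\
N&:\ (0,0),\ (1,-1),\ (1,0),\ (1,0),\ (1,1),\\
Y&:\ (0,0),\ (0,1),\ (0,1),\ (0,2),\ (1,0),\ (1,1),\ (1,1).
\end{align*}
In $M'$, the weight of $j$ is $t$ minus the depth of $m_j$, and the weight of $ij$ is $t$ minus the sum of the depths of $v_i$ and $m_j$. Applying this to the first vector of each summand gives the table in the lemma.\qed

\begin{thebibliography}{99}
\bibitem{An1} H. H. Andersen, The first cohomology group of a line bundle on $G/B$, Invent. Math. 51 (1979), 287--296.
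\bibitem{An2} H. H. Andersen, On the structure of the cohomology of line bundles on $G/B$, J. Algebra 71 (1981), 245--258.
\bibitem{An3} H. H. Andersen, The Steinberg linkage class for a reductive algebraic group, Ark. Mat. 56 (2018), 229--241.
\bibitem{An4} H. H. Andersen, Representation theory via cohomology of line bundles, Transform. Groups 28 (2023).
\bibitem{BNPS} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, On Donkin's tilting module conjecture I: lowering the prime, Represent. Theory 26 (2022), 455--497.
\bibitem{Do1} S. Donkin, A note on the characters of the cohomology of induced vector bundles on $G/B$ in characteristic $p$, J. Algebra 258 (2002), 255--274.
\bibitem{Do2} S. Donkin, The cohomology of line bundles on the three-dimensional flag variety, J. Algebra 307 (2007), 570--613.
\bibitem{GR} Z. Gao and C. Raicu, Cohomology of line bundles on the incidence correspondence, Trans. Amer. Math. Soc. Ser. B 11 (2024), 64--97.
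\bibitem{Gr} W. L. Griffith, Cohomology of flag varieties in characteristic $p$, Illinois J. Math. 24 (1980), 452--461.
\bibitem{GK} M. Gros and M. Kaneda, Contraction par Frobenius de $G$-modules, Ann. Inst. Fourier 61 (2011), 2507--2542.
\bibitem{Hu} J. E. Humphreys, Cohomology of line bundles on flag varieties, notes, University of Massachusetts, 2018.
\bibitem{Ja} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{KY} M. Kaneda and J. Ye, Equivariant localization of $\bar D$-modules on the flag variety of the symplectic group of degree $4$, J. Algebra 309 (2007), 236--281.
\bibitem{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed, Cohomology on the incidence correspondence and related questions, preprint, 2024.
\bibitem{Li} P. Littelmann, Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras, J. Amer. Math. Soc. 11 (1998), 551--567.
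\bibitem{MS} M. Maliakas and D.-D. Stergiopoulou, Homomorphisms between Weyl modules for $\mathrm{GL}_3$ in characteristic $2$, arXiv:2611.19514.
\bibitem{Sa} A. Samokhin, The Frobenius morphism on flag varieties, I, arXiv:1410.3742.
\bibitem{SV} K. E. Smith and M. Van den Bergh, Simplicity of rings of differential operators in prime characteristic, Proc. London Math. Soc. 75 (1997), 32--62.
\bibitem{St} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963), 33--56.
\end{thebibliography}

\end{document}
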